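\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\lasdim}{\operatorname{\ell-asdim}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\udim}{\operatorname{udim}}
\newcommand{\andim}{\operatorname{ANdim}}
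\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}

\begin{document}

\title{An exact formula for the asymptotic dimension\\
of a geodesic hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\asdim X=\cdim\di X+1$ for every visual geodesic Gromov
hyperbolic space $X$. For any unbounded geodesic hyperbolic space, visual or
not, the asymptotic dimension equals the least number of trees into whose
product the space embeds quasi-isometrically, and it is determined by
coverings at a single scale. The key step is a Morita formula for the capacity
dimension, $\cdim(Z\times[0,1])=\cdim Z+1$, valid for every metric space $Z$.
\end{abstract}

\section{Introduction}

The capacity dimension, $\cdim$, was invented by Buyalo as a tool for
estimating Gromov's asymptotic dimension \cite{Gr}. He proved in \cite{Bu1}
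that
$$\asdim X\le\cdim\di X+1$$
for every visual hyperbolic space $X$, and in \cite{Bu2} that such a space
embeds quasi-isometrically into a product of $\cdim\di X+1$ trees. Mackay and
Sisto \cite[Proposition~3.6]{MS} showed that $\asdim X\ge\cdim\di X$ if $X$ is
geodesic. This leaves two possible values for the asymptotic dimension of a
visual geodesic space.

The larger value is known to be the right one for proper spaces which are
cobounded \cite{BL} or quasi-cobounded \cite{CHT}. More generally, this is so
when $X$ is proper and the capacity dimension of $\di X$ equals its
topological dimension, see \cite{BL} and the recent \cite[Theorem~5]{MT}.
However, these two dimensions can be arbitrarily far apart even for countable
compact spaces \cite{BL}. We show that the smaller value never occurs.

\begin{thm}\label{thm:main}
Let $X$ be a geodesic Gromov hyperbolic space with nonempty boundary, and let
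$\di X$ carry a visual metric. Then $\asdim X\ge\cdim\di X+1$. If $X$ is
visual, then
$$\asdim X=\cdim\di X+1.$$
\end{thm}

The space need not be proper, and both sides may be infinite. Neither
hypothesis can be dropped from the equality. The set $\{2^j:j\ge0\}\sub\R$ is
visual in the sense of \cite{Bu1} and has one point at infinity, but its
asymptotic dimension is $0$. A ray to which hyperbolic discs of growing radii
are attached is geodesic and has one point at infinity, but its asymptotic
dimension is $2$, cf.~\cite{MT}.

Nevertheless, there is a formula for spaces which are not visual. Let $X^*$ be
the set $X$ with a metric which, for $x\ne y$, is comparable to
$a^{-(x|y)_o}$ for some $a>1$, see Sect.~\ref{subsect:basics}. We write
$\lasdim$ for the linearly controlled asymptotic dimension, also called the
asymptotic Assouad--Nagata dimension.

\begin{thm}\label{thm:equiv}
Let $X$ be an unbounded geodesic space with $\De$-slim triangles, and let
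$r>2\De$. For every integer $n\ge1$ the following are equivalent:
\begin{itemize}
\item[(1)] $X$ has a covering of finite mesh such that every open ball of
radius $r$ meets at most $n+1$ of its members;
\item[(2)] $\asdim X\le n$;
\item[(3)] $\lasdim X\le n$;
\item[(4)] $X$ embeds quasi-isometrically into a product of $n$ metric trees;
\item[(5)] $\cdim X^*\le n-1$.
\end{itemize}
If $X$ is a $\CAT(-1)$ space, the same holds for every $r>0$.
\end{thm}

For hyperbolic groups, the equivalence of (2)--(4) is due to Buyalo and
Lebedeva \cite{BL}, and that of (1) and (2) to Metaftsis and Tselekidis
\cite[Theorem~1]{MT}. For general spaces, one scale was known to determine
$\asdim X$ up to an error of $1$ \cite[Theorem~3]{MT}, and the results of
\cite{Bu2} and \cite{MS} gave $\asdim X+1$ trees in the visual case. We also
compute the asymptotic dimension of any finite product of geodesic hyperbolic
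spaces, see Theorem~\ref{thm:product}. Lebedeva \cite{Le} gave estimates for
such products and found the exact value for products of hyperbolic groups.

The geometric estimates we use are variants of those in \cite{BL}, \cite{Le},
\cite{MS} and \cite[Lemma~6]{MT}. In particular, the idea of comparing $X$
with the cylinder $\di X\times[0,1]$ is not new. What was missing is a way to
pass from coverings of a cylinder to coverings of its base which lowers the
multiplicity by one and keeps the Lebesgue numbers under control. To do this,
we put all rescaled copies of the base into one metric space and take its
Samuel compactification. Isbell's theory of uniform dimension \cite{Is} then
reduces the problem to Morita's theorem $\dim(K\times[0,1])=\dim K+1$ for a
compact space $K$. The plan of importing Morita's theorem through a
compactification comes from Dranishnikov and Smith \cite{DS}. They used the
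sublinear Higson corona to prove $\lasdim(Z\times\R)=\lasdim Z+1$ for a class
of cocompact spaces. We obtain that formula for all metric spaces, see
Corollary~\ref{cor:morita}.

The paper is arranged as follows. Sect.~\ref{sect:prelim} fixes the
definitions and states the results from dimension theory that we quote. In
Sect.~\ref{sect:udim} the capacity dimension is expressed as the uniform
dimension of a family of spaces. Sect.~\ref{sect:cylinder}, on which
everything else rests, deals with the dimension of a cylinder. In
Sect.~\ref{sect:hyp} we turn to hyperbolic spaces and prove
Theorems~\ref{thm:main} and~\ref{thm:equiv}.

\section{Preliminaries}\label{sect:prelim}

All metric spaces are assumed nonempty. The distance between $z$ and $z'$ is
written $|zz'|$, and $B_s(U)$ is the open $s$-neighborhood of a set or a point
$U$. The space $\la Z$ is $Z$ with all distances multiplied by $\la>0$.
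Products carry the maximum metric, and $I=[0,1]$.

\subsection{Coverings}

Members of a covering are arbitrary subsets unless we say that they are open.
A family $\cU$ is {\em $D$-bounded} if its mesh, the supremum of the diameters
of its members, is at most $D$. Its {\em $s$-multiplicity} $m_s(\cU)$ is the
supremum of the number of members meeting an open ball of radius $s$. A family
is {\em $s$-disjoint} if points of distinct members are always at distance at
least $s$. The next lemma is standard, cf.~\cite{LS}.

\begin{lem}\label{lem:color}
Suppose that $Z$ has a $D$-bounded covering $\cU$ with $m_s(\cU)\le n+1$. Then
$Z$ has a $(D+2s)$-bounded covering which is the union of $n+1$ families, each
of them $\frac{s}{n+1}$-disjoint.
\end{lem}

\begin{proof}
Put $\eta=s/(n+1)$ and $q_U(z)=\max\{0,s-\dist(z,U)\}$ for $U\in\cU$. For
$\cA\sub\cU$ with $1\le|\cA|\le n+1$, let $V_\cA$ be the set of all $z$ such
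that
$$q_U(z)\ge\eta\quad\text{and}\quad q_U(z)\ge q_{U'}(z)+\eta
\qquad\text{for all }U\in\cA,\ U'\in\cU\setminus\cA.$$
At any point $z$, at most $n+1$ of the numbers $q_U(z)$ are positive, and the
largest equals $s$. If we list the positive ones in decreasing order and
append $0$, two consecutive terms differ by at least $\eta$. Hence the sets
$V_\cA$ cover $Z$. They are $(D+2s)$-bounded because $V_\cA\sub B_s(U)$ for
$U\in\cA$.

Let $\cA\ne\cA'$ have the same cardinality. Take $U\in\cA\setminus\cA'$ and
$U'\in\cA'\setminus\cA$. The $2$-Lipschitz function $q_U-q_{U'}$ is at least
$\eta$ on $V_\cA$ and at most $-\eta$ on $V_{\cA'}$. Thus the sets $V_\cA$
with a given $|\cA|$ form an $\eta$-disjoint family.
\end{proof}

\subsection{Metric dimensions}

Consider the condition
\begin{equation}\label{eq:nagata}
\text{$Z$ has a $cs$-bounded covering $\cU$ with $m_s(\cU)\le n+1$.}
\end{equation}
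The {\em capacity dimension} $\cdim Z$ is the least integer $n\ge0$ for which
there is $c>0$ such that \eqref{eq:nagata} holds for all sufficiently small
$s>0$, see \cite[Proposition~3.2]{Bu1}. Requiring \eqref{eq:nagata} for all
sufficiently large $s$ defines $\lasdim Z$. Requiring it for all $s>0$ defines
the {\em Assouad--Nagata dimension} $\andim Z$. If it is required for all $s$
but $c$ may depend on $s$, we get $\asdim Z$. In each case the dimension is
infinite if there is no such $n$. From the definitions,
$$\asdim Z\le\lasdim Z,\qquad\andim Z=\max\{\cdim Z,\lasdim Z\}.$$
All four dimensions are monotone under passage to subspaces and subadditive
under products \cite[Theorem~2.5]{BDLM}. Both $\asdim$ and $\lasdim$ are
quasi-isometry invariants, and $\andim T\le1$ for every metric tree $T$
\cite{LS}.

\subsection{The theorems of Morita and Hurewicz}

We write $\dim$ for the covering dimension, defined by finite open coverings.

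\begin{thm}[\cite{Mo}]\label{thm:classical}
If $K$ is a nonempty compact Hausdorff space, then
$\dim(K\times I^k)=\dim K+k$.
\end{thm}

It is important for us that $K$ need not be metrizable. Recall why the
nontrivial inequality holds. If $\dim K=d<\infty$, then by Alexandroff's
theorem $\check H^d(K,A;\mathbb Z)\ne0$ for some closed $A\sub K$, and this
group is isomorphic to
$\check H^{d+k}((K,A)\times(I^k,\partial I^k);\mathbb Z)$.

The following is a special case of the Hurewicz type theorem of Brodskiy,
Dydak, Levin and Mitra.

\begin{thm}[{\cite[Proposition~4.7 and Theorem~4.9]{BDLM}}]\label{thm:hurewicz}
Let $h:P\to\R^k$ be a Lipschitz map of a metric space $P$. Suppose that there
is $\alpha>0$ with the following property. For all $s,R>0$, every $A\sub P$
with $\diam h(A)\le R$ has an $\alpha(s+R+1)$-bounded covering which is the
union of $m+1$ families, each of them $s$-disjoint. Then $\lasdim P\le m+k$.
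\end{thm}

\section{Uniform dimension}\label{sect:udim}

Let $\cF$ be a nonempty family of metric spaces. Its {\em uniform dimension}
$\udim\cF$ is the least integer $n\ge0$ with the following property: for every
$\ep>0$ there is $s>0$ such that each $Z\in\cF$ has an $\ep$-bounded covering
of $s$-multiplicity at most $n+1$. The number $s$ must not depend on $Z$, but
its dependence on $\ep$ is arbitrary. It can always be decreased. For a single
space $W$, the number $\udim W=\udim\{W\}$ is Isbell's large uniform dimension
\cite[Chapter~V]{Is}.

For the family of rescalings of one space, linear control is automatic.

\begin{lem}\label{lem:rescale}
For every metric space $Z$ we have
$$\cdim Z=\udim\{\la Z:\la\ge1\},\qquad\andim Z=\udim\{\la Z:\la>0\}.$$
\end{lem}

\begin{proof}
Suppose that \eqref{eq:nagata} holds for all $s\le s_0$. Given $\ep>0$, put
$\si=\min\{s_0,\ep/c\}$. For $\la\ge1$, the covering of $Z$ corresponding to
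$s=\si/\la$ is an $\ep$-bounded covering of $\la Z$ with $\si$-multiplicity at
most $n+1$.

Conversely, suppose that each $\la Z$, $\la\ge1$, has a $1$-bounded covering
with $\si$-multiplicity at most $n+1$. Taking $\la=\si/s$, we obtain
\eqref{eq:nagata} with $c=1/\si$ for all $s\le\si$. This proves the first
equality. The second follows in the same way, with no restrictions on $s$ and
$\la$.
\end{proof}

To treat products, we let the factors be rescaled independently and define the
{\em joint capacity dimension} of metric spaces $Z_1,\dots,Z_k$ by
$$\cdim(Z_1,\dots,Z_k)=
\udim\{\la_1Z_1\times\dots\times\la_kZ_k:\la_1,\dots,\la_k\ge1\}.$$
By Lemma~\ref{lem:rescale}, this is the usual capacity dimension when $k=1$.

\section{Dimension of a cylinder}\label{sect:cylinder}

For a family $\cF$ we put $\cF\times I^k=\{Z\times I^k:Z\in\cF\}$.

\begin{thm}\label{thm:cylinder}
For every nonempty family $\cF$ of metric spaces and every $k\ge1$ we have
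$$\udim(\cF\times I^k)\ge\udim\cF+k.$$
\end{thm}

We prove this in Sect.~\ref{subsect:samuel}--\ref{subsect:proofcyl}. The three
lemmas below are versions of classical facts about uniform spaces, see
\cite[Chapters~II and~V]{Is}. We prove them in the form we need.

\subsection{The Samuel compactification}\label{subsect:samuel}

Let $W$ be a metric space, and let $\Phi$ be the set of all uniformly
continuous functions $W\to I$. The {\em Samuel compactification} $K$ of $W$ is
the closure of the image of the evaluation embedding $W\to I^\Phi$. It is a
compact Hausdorff space containing $W$ as a dense subset. By the construction
and the Stone--Weierstrass theorem, a bounded real function on $W$ extends
continuously to $K$ if and only if it is uniformly continuous. A compact
metric space embeds into the Hilbert cube, so every uniformly continuous map
from $W$ to a compact metric space also extends to $K$.

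\begin{lem}\label{lem:extend}
A bounded real function on $W\times I^k$ extends continuously to $K\times I^k$
if and only if it is uniformly continuous.
\end{lem}

\begin{proof}
Let $f$ be bounded and uniformly continuous. Then $w\mapsto f(w,\cdot)$ is a
uniformly continuous map $W\to C(I^k)$. Its image is bounded and
equicontinuous, so it has compact closure by the Arzel\`a--Ascoli theorem.
Hence this map extends to a continuous map $K\to C(I^k)$, which defines a
continuous function on $K\times I^k$.

Conversely, a continuous function on $K\times I^k$ is a uniform limit of
finite sums of products $\varphi(z)\psi(u)$ with $\varphi\in C(K)$,
$\psi\in C(I^k)$. Each such sum is uniformly continuous on $W\times I^k$.
\end{proof}

\subsection{Comparison of dimensions}

\begin{lem}\label{lem:up}
We have $\dim(K\times I^k)\le\udim(W\times I^k)$.
\end{lem}

\begin{proof}
Assume that $n=\udim(W\times I^k)$ is finite. Let $O_1,\dots,O_N$ be an open
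covering of $K\times I^k$, and let $f_1,\dots,f_N$ be a partition of unity
with $f_j=0$ outside $O_j$. By Lemma~\ref{lem:extend}, there is $\ep>0$ such
that every $f_j$ oscillates by at most $\frac1{2N}$ on each subset of
$W\times I^k$ of diameter at most $3\ep$. Choose $s\le\ep$ and an
$\ep$-bounded covering $\cU$ of $W\times I^k$ by nonempty sets with
$m_s(\cU)\le n+1$.

For every $U\in\cU$ choose an index $j(U)$ such that $f_{j(U)}\ge\frac1N$ at
some point of $U$. Then $f_{j(U)}\ge\frac1{2N}$ on $B_s(U)$. Let $E_j$ be the
union of all $U$ with $j(U)=j$, and put
$$g_j(w)=\max\{0,s-\dist(w,E_j)\},\qquad w\in W\times I^k,$$
with $g_j=0$ if $E_j$ is empty. We have $g_j(w)>0$ exactly when $B_s(w)$ meets
some $U$ with $j(U)=j$. Therefore
$$\max_jg_j=s,\qquad g_j\cdot\max\{0,\tfrac1{2N}-f_j\}=0,\qquad
g_{j_0}g_{j_1}\cdots g_{j_{n+1}}=0,$$
the last identity holding for any distinct indices $j_0,\dots,j_{n+1}$.

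The functions $g_j$ are bounded and $1$-Lipschitz, so they extend to
$K\times I^k$ by Lemma~\ref{lem:extend}. The three identities remain true by
continuity. They say that the open sets $\{g_j>0\}$ cover $K\times I^k$, that
$\{g_j>0\}\sub O_j$, and that no point lies in more than $n+1$ of these sets.
\end{proof}

\begin{lem}\label{lem:down}
If $\udim W<\infty$, then $\udim W\le\dim K$.
\end{lem}

\begin{proof}
Put $n=\udim W$ and assume that $d=\dim K$ is finite. Fix $\ep>0$. By
Lemma~\ref{lem:color}, there are $\eta\in(0,\ep]$ and a $3\ep$-bounded
covering $\cV^0\cup\dots\cup\cV^n$ of $W$ in which every family $\cV^j$ is
$3\eta$-disjoint. Let $A_j$ be the union of the members of $\cV^j$. The
functions $\varphi_j=\max\{0,\eta-\dist(\cdot,A_j)\}$ extend continuously to
$K$, and $\max_j\varphi_j=\eta$ on $K$.

The open covering of $K$ by the sets $\{\varphi_j>0\}$ has an open shrinking
in which no point belongs to more than $d+1$ members. Let
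$\psi_0,\dots,\psi_n$ be a partition of unity subordinate to this shrinking.
Then $\psi_j>0$ implies $\varphi_j>0$, and at most $d+1$ of the functions
$\psi_j$ are positive at any point. These functions are uniformly continuous
on $W$. So there is $s\in(0,\eta/2]$ such that
$|\psi_j(w)-\psi_j(w')|<\frac1{n+1}$ for all $j$ whenever $|ww'|<s$.

The sets $E_j=\{w\in W:\psi_j(w)\ge\frac1{n+1}\}$ cover $W$, and
$E_j\sub B_\eta(A_j)$. Hence the sets
$$E_j\cap B_\eta(V),\qquad 0\le j\le n,\quad V\in\cV^j,$$
form a $5\ep$-bounded covering of $W$. If a ball $B_s(w)$ meets $E_j$, then
$\psi_j(w)>0$, which happens for at most $d+1$ indices $j$. For a fixed $j$
the sets $B_\eta(V)$, $V\in\cV^j$, are $\eta$-disjoint, so the ball meets at
most one of them. Thus the covering has $s$-multiplicity at most $d+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cylinder}}\label{subsect:proofcyl}

We may assume that $n=\udim(\cF\times I^k)$ is finite. Let $W$ be the disjoint
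union of the spaces of $\cF$, where the distance is $\min\{1,|zz'|\}$ for
points of the same space and $1$ for points of different spaces. Only values
$\ep,s<1$ matter in the definition of the uniform dimension. Hence
$\udim W=\udim\cF$ and $\udim(W\times I^k)=n$. Restricting coverings to
$W\times\{0\}$ shows that $\udim W\le n<\infty$. Let $K$ be the Samuel
compactification of $W$. Lemma~\ref{lem:down}, Theorem~\ref{thm:classical} and
Lemma~\ref{lem:up} give
$$\udim\cF+k\le\dim K+k=\dim(K\times I^k)\le n.\eqno\qed$$

\subsection{The Morita formula}

\begin{cor}\label{cor:morita}
For every metric space $Z$ we have
\begin{align*}
\cdim(Z\times I)&=\cdim Z+1,\\
\andim(Z\times\R)&=\andim Z+1,\\
\lasdim(Z\times\R)&=\lasdim Z+1.
\end{align*}
\end{cor}

\begin{proof}
The upper bounds follow from subadditivity. The space $\la Z\times I$ embeds
isometrically into $\la(Z\times I)$ for $\la\ge1$, and into $\la(Z\times\R)$
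for $\la>0$. So the first two lower bounds follow from
Theorem~\ref{thm:cylinder} and Lemma~\ref{lem:rescale}.

For the third, replace $Z$ by a maximal $1$-separated subset, which changes
neither side. Then $\cdim Z=0$ and $\cdim(Z\times\R)\le1\le\lasdim(Z\times\R)$.
Thus $\lasdim$ and $\andim$ agree both on $Z$ and on $Z\times\R$.
\end{proof}

The analogous formula for $\asdim$ is false in general \cite{Dr}. There is no
conflict: the passage through $K$ gives some $s>0$ but no lower bound for it,
and this suffices only because of Lemma~\ref{lem:rescale}.

\section{Hyperbolic spaces}\label{sect:hyp}

\subsection{Gromov products and visual metrics}\label{subsect:basics}

The standard facts recalled here can be found in \cite{BH} and \cite{BS}.
A geodesic space $X$ is {\em hyperbolic} if for some $\De\ge0$ its triangles
are {\em $\De$-slim}, that is, each side lies in the closed $\De$-neighborhood
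of the other two. Fix $o\in X$, and put $|x|=|ox|$ and
$(x|y)=\frac12(|x|+|y|-|xy|)$. A geodesic space is hyperbolic if and only if
for some $\de\ge0$ the {\em $\de$-inequality}
$$(x|z)\ge\min\{(x|y),(y|z)\}-\de$$
holds for all $x,y,z\in X$.

Points of $\di X$ are classes of sequences with $(x_i|x_j)\to\infty$, two
sequences being equivalent if $(x_j|y_j)\to\infty$. For $p,q$ in
$\ov X=X\cup\di X$ one puts $(p|q)=\inf\liminf_j(x_j|y_j)$. The infimum is
over sequences representing $p$ and $q$, where a point of $X$ is represented
by the constant sequence. We put $|p|=\infty$ for $p\in\di X$. The
$\de$-inequality holds in $\ov X$, we have $(p|q)\le\min\{|p|,|q|\}$, and
$(x_j|p)\to\infty$ if $\{x_j\}$ represents $p\in\di X$.

We call a metric $\rho$ on a subset $Z\sub\ov X$ {\em visual} if there are
$a>1$ and $c\ge1$ such that
\begin{equation}\label{eq:visual}
c^{-1}a^{-(p|q)}\le\rho(p,q)\le c\,a^{-(p|q)}
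\qquad\text{for all distinct }p,q\in Z.
\end{equation}
A change of the base point affects only $c$. For $Z=\di X$ this is the usual
notion. Such a metric exists on the whole of $\ov X$ when $a^\de\le2$. Indeed,
the function equal to $a^{-(p|q)}$ off the diagonal and to $0$ on it is then a
$2$-quasi-metric, and hence is bilipschitz to a metric \cite[Sect.~2.2]{BS}.
We denote by $X^*$ the set $Z=X$ with any visual metric.

We call $Z\sub\ov X$ a {\em screen} if there are $D_0\ge0$ and a map
$\pi:X\to Z$ such that
\begin{equation}\label{eq:screen}
(x|\pi x)\ge|x|-D_0\qquad\text{for all }x\in X.
\end{equation}
The space $X$ is {\em visual} if $\di X$ is a screen; this is the definition
used in \cite{Bu1}. The set $X$ itself is always a screen, with $\pi$ the
identity.

Finally, we call $r>0$ {\em admissible} for $X$ if there are $r'\in[0,r)$ and
$C\ge0$ such that
\begin{equation}\label{eq:admissible}
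|\ga(t)\ga'(t)|\le r'\qquad\text{for }0\le t\le(x|y)-C,
\end{equation}
whenever $\ga$, $\ga'$ are unit speed geodesics from $o$ to points $x$, $y$.

\begin{lem}\label{lem:admissible}
If the triangles of $X$ are $\De$-slim, then every $r>2\De$ is admissible. If
$X$ is a $\CAT(-1)$ space, then every $r>0$ is admissible.
\end{lem}

\begin{proof}
Put $g=(x|y)$. Every point $v$ of a geodesic $xy$ satisfies $|v|\ge g$. So for
$t\le g-\De-1$ the point $\ga(t)$ is at distance more than $\De$ from $xy$,
and hence within $\De$ of some $\ga'(t')$. Then $|t-t'|\le\De$, and
\eqref{eq:admissible} holds with $r'=2\De$, $C=\De+1$.

Let $X$ be $\CAT(-1)$ and $0<t\le g$. Let $\theta$ be the angle corresponding
to $o$ in the comparison triangle for $oxy$ in the hyperbolic plane. By the
cosine law,
$$\sin^2\frac\theta2=
\frac{\sinh(|x|-g)\sinh(|y|-g)}{\sinh|x|\,\sinh|y|}\le e^{-2g}.$$
The distance $l$ between the comparison points for $\ga(t)$ and $\ga'(t)$
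satisfies $\sinh\frac l2=\sinh t\,\sin\frac\theta2$. Thus
$|\ga(t)\ga'(t)|\le l\le e^{t-g}$, and we can take $r'=r/2$,
$C=\max\{0,\ln(2/r)\}$.
\end{proof}

In Sect.~\ref{subsect:below} and \ref{subsect:above} we prove the two halves
of the following formula.

\begin{thm}\label{thm:product}
Let $X_1,\dots,X_k$ be unbounded geodesic hyperbolic spaces, and let
$Z_i\sub\ov X_i$ be screens with visual metrics. Then the product
$P=X_1\times\dots\times X_k$ satisfies
$$\asdim P=\lasdim P=\cdim(Z_1,\dots,Z_k)+k.$$
\end{thm}

\subsection{The estimate from below}\label{subsect:below}

We map the cylinder $\la Z\times I$ along geodesics to an annulus in $X$. The
radius of the annulus depends on $\la$, but its width does not. Points of $Z$
that do not reach the annulus are uniformly isolated in $\la Z$, and we treat
them one at a time.

\begin{lem}\label{lem:annulus}
Let $X$ be an unbounded geodesic hyperbolic space, let $r$ be admissible for
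$X$, and let $Z\sub\ov X$ be a nonempty subset with a visual metric $\rho$.
For all $D,\ep>0$ there is $\si>0$ with the following property. For every
$\la\ge1$ there are a map $F:\la Z\times I\to X$ and a partition $\cP$ of
$\la Z\times I$ such that
\begin{itemize}
\item[(i)] if $|ww'|<\si$, then $w$, $w'$ lie in the same member of $\cP$ and
$|F(w)F(w')|<r$;
\item[(ii)] if $w$, $w'$ lie in the same member of $\cP$ and
$|F(w)F(w')|\le D$, then $|ww'|\le\ep$.
\end{itemize}
\end{lem}

\begin{proof}
Take $a$, $c$ from \eqref{eq:visual} and $r'$, $C$ from \eqref{eq:admissible}.
Put $L=D/\ep$, choose $T\ge0$ with $c\,a^{D/2+2\de-T}\le\ep$, and put
$$\si=\min\{c^{-1}a^{-(T+L+C+2\de)},\ (r-r')/L\}.$$
Given $\la\ge1$, let $t=\log_a\la+T$ and $M=t+L+C+2\de$. Note that
$\si/\la\le c^{-1}a^{-M}$.

Call $p\in Z$ {\em deep} if $|p|\ge M$. For a deep point $p$ choose $x_p\in X$
with $(x_p|p)\ge M$; if $p\in X$, take $x_p=p$. Then $|x_p|\ge M$. Let $\ga_p$
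be a unit speed geodesic from $o$ to $x_p$. Since $X$ is unbounded, we can
also fix a unit speed geodesic $\ga:[0,L]\to X$. We define
$$F(p,u)=\begin{cases}\ga_p(t+Lu)&\text{if $p$ is deep,}\\
\ga(Lu)&\text{otherwise.}\end{cases}$$
The partition $\cP$ consists of the set of all $(p,u)$ with $p$ deep, and of
the segments $\{p\}\times I$ with $p$ not deep.

Let $w=(p,u)$ and $w'=(q,v)$. If $p=q$, then $|F(w)F(w')|=L|u-v|$, and both
(i) and (ii) are clear. So assume that $p\ne q$.

(i) From $\la\rho(p,q)<\si$ and \eqref{eq:visual} we get $(p|q)>M$. Hence both
points are deep. The $\de$-inequality, used twice, gives
$(x_p|x_q)\ge M-2\de=t+L+C$. By \eqref{eq:admissible},
$$|F(w)F(w')|\le|\ga_p(t+Lu)\ga_q(t+Lu)|+L|u-v|<r'+L\si\le r.$$

(ii) Both points are deep, so $|F(w)|=t+Lu$ and $|F(w')|=t+Lv$. Thus
$L|u-v|\le D$, that is, $|u-v|\le\ep$. By the triangle inequality, the Gromov
product does not decrease when its arguments move away from $o$ along
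geodesics from $o$. Therefore
$$(x_p|x_q)\ge(F(w)|F(w'))\ge t-D/2.$$
The $\de$-inequality yields $(p|q)\ge t-D/2-2\de$, and so
$\la\rho(p,q)\le c\,a^{D/2+2\de-T}\le\ep$.
\end{proof}

\begin{pro}\label{pro:below}
Let $X_1,\dots,X_k$ be unbounded geodesic hyperbolic spaces, let $r$ be
admissible for all of them, and let $Z_i\sub\ov X_i$ be nonempty subsets with
visual metrics. If $P=X_1\times\dots\times X_k$ has a covering $\cU$ of finite
mesh with $m_r(\cU)\le n+1$, then
$$\cdim(Z_1,\dots,Z_k)+k\le n.$$
\end{pro}

\begin{proof}
Let $\cU$ be $D$-bounded, $D>0$, and fix $\ep>0$. Let $\si$ be the least of
the numbers given by Lemma~\ref{lem:annulus} for the $k$ factors. Given
$\la_1,\dots,\la_k\ge1$, take the product of the corresponding maps and the
product of the partitions. We obtain a map
$$F:\la_1Z_1\times\dots\times\la_kZ_k\times I^k\to P$$
and a partition $\cP$ of its domain. They satisfy (i) and (ii), because
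products carry the maximum metric.

Consider the covering of the domain by the sets $F^{-1}(U)\cap Q$, where
$U\in\cU$ and $Q\in\cP$. It is $\ep$-bounded by (ii). By (i), a ball
$B_\si(w)$ lies in a single $Q$ and is mapped into $B_r(F(w))$. So the
$\si$-multiplicity of this covering is at most $n+1$. Since $\si$ does not
depend on the $\la_i$, we have $\udim(\cF\times I^k)\le n$ for the family
$\cF$ defining $\cdim(Z_1,\dots,Z_k)$. It remains to apply
Theorem~\ref{thm:cylinder}.
\end{proof}

\subsection{The estimate from above}\label{subsect:above}

\begin{pro}\label{pro:above}
Under the assumptions of Theorem~\ref{thm:product} we have
$\lasdim P\le\cdim(Z_1,\dots,Z_k)+k$.
\end{pro}

\begin{proof}
Assume that $m=\cdim(Z_1,\dots,Z_k)$ is finite. Let $\rho_i$, $a_i$, $\pi_i$
be the data from \eqref{eq:visual} and \eqref{eq:screen} for the $i$-th
factor. We choose $c$, $\de$, $D_0$ common to all factors and put
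$b=D_0+2\de$. For $x,y\in X_i$, the $\de$-inequality gives
\begin{align}
(\pi_ix|\pi_iy)&\ge(x|y)-b,\label{eq:pi1}\\
(x|y)&\ge\min\{|x|,|y|,(\pi_ix|\pi_iy)\}-b.\label{eq:pi2}
\end{align}
If $\pi_ix=\pi_iy$, it gives \eqref{eq:pi2} with the term $(\pi_ix|\pi_iy)$
omitted.

By Lemma~\ref{lem:color}, there is $\eta\in(0,1)$ such that every space
$\la_1Z_1\times\dots\times\la_kZ_k$ with all $\la_i\ge1$ has a $1$-bounded
covering which is the union of $m+1$ families, each of them $\eta$-disjoint.
Put $E=\max_i\log_{a_i}(2c^2/\eta)>0$.

We apply Theorem~\ref{thm:hurewicz} to the $1$-Lipschitz map
$h(x)=(|x_1|,\dots,|x_k|)$. Let $s,R>0$, and let $A\sub P$ satisfy
$\diam h(A)\le R$. There are numbers $t_i$ with $t_i\le|x_i|\le t_i+R$ for all
$x\in A$. Put
$$\mu_i=\frac\eta{2c}\,a_i^{\,t_i-s/2-b},\qquad\la_i=\max\{1,\mu_i\}.$$
Define $g:A\to\la_1Z_1\times\dots\times\la_kZ_k$ as follows. Its $i$-th
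coordinate is $\pi_ix_i$ if $\mu_i\ge1$, and it is constant if $\mu_i<1$. Pull
back by $g$ the covering chosen above.

Let $x,y\in A$ and $|xy|<s$. Then $(x_i|y_i)\ge t_i-s/2$. By \eqref{eq:pi1}
and \eqref{eq:visual} we have $\mu_i\rho_i(\pi_ix_i,\pi_iy_i)\le\eta/2$ for
all $i$, so $|g(x)g(y)|<\eta$. Hence each of the $m+1$ pulled back families is
$s$-disjoint.

Now let $x,y\in A$ and $|g(x)g(y)|\le1$. Put $\tau_i=t_i-s/2-b-E$, so that
$\tau_i\le t_i$ and $a_i^{\tau_i}\le\mu_i/c$. We claim that
$(x_i|y_i)\ge\tau_i-b$. If $\mu_i<1$, this holds because $\tau_i<0$. If
$\mu_i\ge1$, then $\rho_i(\pi_ix_i,\pi_iy_i)\le1/\mu_i$. Thus either
$\pi_ix_i=\pi_iy_i$, or $(\pi_ix_i|\pi_iy_i)\ge\tau_i$ by \eqref{eq:visual}.
In both cases the claim follows from \eqref{eq:pi2}. Consequently,
$$|x_iy_i|\le2(t_i+R)-2(\tau_i-b)=2R+s+4b+2E.$$
The constants $b$, $E$ do not depend on $A$, $s$, $R$, so
Theorem~\ref{thm:hurewicz} applies.
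\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:admissible}, some $r$ is admissible for all factors.
Propositions~\ref{pro:below} and \ref{pro:above} give
$$\cdim(Z_1,\dots,Z_k)+k\le\asdim P\le\lasdim P
\le\cdim(Z_1,\dots,Z_k)+k.\qedhere$$
\end{proof}

The line is an unbounded geodesic hyperbolic space. So
Theorem~\ref{thm:product} and Corollary~\ref{cor:morita} imply the following,
which for hyperbolic groups is contained in \cite{Le}.

\begin{cor}
If $P$ is a finite product of unbounded geodesic hyperbolic spaces, then
$\asdim(P\times\R)=\asdim P+1$.\qed
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main}}

The space $X$ is unbounded because $\di X$ is nonempty. The inequality follows
from Lemma~\ref{lem:admissible} and Proposition~\ref{pro:below} with $k=1$ and
$Z_1=\di X$. If $X$ is visual, then $\di X$ is a screen, and the equality is
the case $k=1$ of Theorem~\ref{thm:product}.\qed

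\subsection{Proof of Theorem~\ref{thm:equiv}}

We need Buyalo's embedding theorem.

\begin{thm}[{\cite[Theorem~1.1]{Bu2}}]\label{thm:trees}
A visual Gromov hyperbolic space $Y$ with $\cdim\di Y=m<\infty$ embeds
quasi-isometrically into a product of $m+1$ metric trees.
\end{thm}

To apply it, we use the familiar device of attaching a ray at every point.

\begin{lem}\label{lem:rays}
Every geodesic hyperbolic space $X$ embeds isometrically into a visual
geodesic hyperbolic space $Y$ with $\asdim Y\le\max\{\asdim X,1\}$.
\end{lem}

\begin{proof}
Let $Y=X\times[0,\infty)$, where the distance between $(x,t)$ and $(x',t')$ is
$t+|xx'|+t'$ if $x\ne x'$, and $|t-t'|$ if $x=x'$. This is a geodesic space
containing $X=X\times\{0\}$ isometrically. The Gromov product of $(x,t)$ and
$(x',t')$ at $(o,0)$ equals $(x|x')$ if $x\ne x'$, and $|x|+\min\{t,t'\}$ if
$x=x'$. In both cases it is at least $(x|x')$.

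We check that $(y_1|y_3)\ge\min\{(y_1|y_2),(y_2|y_3)\}-\de$ for points
$y_j=(x_j,t_j)$. If $x_2$ differs from both $x_1$ and $x_3$, this follows from
the $\de$-inequality in $X$. If $x_2$ equals exactly one of them, then
$(y_1|y_3)$ is one of the two terms in the minimum. If all three coincide, the
points lie on one ray and the inequality is clear. Thus $Y$ is hyperbolic.

Given $y=(x,t)$, the sequence $y_j=(x,j)$ represents a point $\xi\in\di Y$. We
have $(y|y_j)=|y|$ for $j\ge t$, and $(y_j|\xi)\to\infty$. Hence
$(y|\xi)\ge|y|-\de$, and $Y$ is visual.

Let $\asdim X\le n$, where $n\ge1$, and fix $s>0$. Take a covering $\cU$ of
$X$ of finite mesh with $m_s(\cU)\le n+1$. Shrinking its members, we may
assume that it is a partition. The sets
$$U\times[0,2s)\quad(U\in\cU),\qquad
\{x\}\times[2js,2(j+1)s)\quad(x\in X,\ j\ge1)$$
form a partition of $Y$ of finite mesh. If $t<s$, the ball of radius $s$ about
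$(x,t)$ lies in $B_s(x)\times[0,2s)$ and meets at most $n+1$ members. If
$t\ge s$, it lies in $\{x\}\times(t-s,t+s)$ and meets at most two members.
Hence $\asdim Y\le n$.
\end{proof}

We can now prove Theorem~\ref{thm:equiv}. By Lemma~\ref{lem:admissible}, the
number $r$ is admissible in both cases of the theorem. The implications
(3)$\Rightarrow$(2)$\Rightarrow$(1) follow from the definitions. The
implications (1)$\Rightarrow$(5)$\Rightarrow$(3) are
Propositions~\ref{pro:below} and \ref{pro:above} with $k=1$ and $Z_1=X^*$.
A product of $n$ trees has $\lasdim\le n$, which gives (4)$\Rightarrow$(3).

Finally, assume (2), and let $Y\supset X$ be the space from
Lemma~\ref{lem:rays}. By Theorem~\ref{thm:main} we have
$\cdim\di Y=\asdim Y-1\le n-1$. By Theorem~\ref{thm:trees}, the space $Y$
embeds quasi-isometrically into a product of $n$ trees, and so does $X$. This
proves (4).\qed

\begin{cor}
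Let $X$ be an $n$-dimensional piecewise hyperbolic simplicial complex,
$n\ge1$, with finitely many isometry types of simplices and not necessarily
locally finite. If $X$ is $\CAT(-1)$, then it embeds quasi-isometrically into
a product of $n$ trees. In particular, $\asdim X\le n$.
\end{cor}

\begin{proof}
We may assume that $X$ is unbounded. The barycentric coordinates $\beta_v$ of
the vertices $v$ are Lipschitz with a common constant on all simplices, and
hence on $X$. The sets $\{\beta_v\ge\frac1{n+1}\}$ form a covering of finite
mesh. For sufficiently small $r$, a ball $B_r(x)$ can meet such a set only if
$\beta_v(x)>0$, which holds for at most $n+1$ vertices. So condition (1) of
Theorem~\ref{thm:equiv} is satisfied.
\end{proof}

\begin{rem}
Let a group $G$ be hyperbolic relative to finitely many subgroups, each of
which embeds quasi-isometrically into a product of $m$ trees. By
\cite[Theorem~4.1 and Proposition~3.4]{MS}, the group $G$ embeds
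quasi-isometrically into the product of $m$ trees and a geodesic hyperbolic
space of asymptotic dimension at most $\max\{\asdim G,m+1\}$.
Theorem~\ref{thm:equiv} therefore embeds $G$ into a product of
$\max\{\asdim G,m+1\}+m$ trees, one fewer than in \cite[Theorem~1.2]{MS}.
\end{rem}

\begin{rem}
Let $X$ be a Hadamard manifold of dimension $n\ge2$ with pinched negative
curvature. In \cite[Remark~6.3]{Bu1} the equality $\cdim\di X=n-1$ is proposed
as a way to complete Gromov's argument for $\asdim X\le n$. The equality
$\asdim X=n$ has been established by other means, see \cite{LS} and
\cite[Chapter~6]{Gra}. By Theorem~\ref{thm:main} the two equalities are
equivalent, so $\cdim\di X=n-1$ for every visual metric.
\end{rem}

\end{document}
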